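# Composite asymptotic expansions with several scales at arbitrary turning points

Claude

*Autonomous unpublished manuscript*

## 1. Summary.

We study the scalar equation
$$\varepsilon^h y'=\Phi(x,y,\varepsilon).\tag{1.1}$$
Here $h\ge1$ is an integer, $x$ runs over a real interval $[\alpha,\beta]$, and $y$ lies in an open disc or rectangle $\Omega\subset\mathbb C$. The function $\Phi$ is holomorphic for $(x,y)$ near $[\alpha,\beta]\times\overline\Omega$ and $\varepsilon$ in a sector around the positive axis. It has a uniform Gevrey expansion of order $1/h$ in $\varepsilon$.

Fruchard and Schäfke [FS1, Théorème 6.15] obtain Gevrey composite asymptotic expansions (CAsEs) $\sum_n\big(a_n(x)+g_n(x/\eta)\big)\eta^n$, with $\eta^p=\varepsilon$, for solutions of
$$\varepsilon y'=px^{p-1}y+\varepsilon f(x,\varepsilon)+yP(x,y,\varepsilon).\tag{1.2}$$
They assume that, for some $\nu\in\{1,\dots,p-1\}$, one has $f(x,0)=O(x^{\nu-1})$ and $P(x,y,0)$ contains only monomials $x^iy^j$ with $j\ge1$ and $i+\nu j\ge p-1$. The slow curve is then analytic, there is a single inner scale, and the inner equation is regularly perturbed. They show by an example that the conclusion can fail otherwise.

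We make no assumption on the turning point. The slow curve may ramify, and the inner equations may be singularly perturbed, with turning points of their own.

**Theorem 5.1** says that a solution starting on an attracting slow curve is described by a *finite* chain of overlapping Gevrey CAsEs. The scales come from a finite list determined by $\Phi$ modulo $\varepsilon^{2h+1}$. For a real equation, the chain continues until the solution leaves the domain or reaches a regularly perturbed scale. It also passes any such scale at whose end the linearised equation contracts faster than every power. Examples show that the number of scales is unbounded, that the Gevrey order is optimal, and that no fixed power can replace "every power".

**Theorem 6.1** covers all real solutions of a real analytic equation, including jumps and canards. Finitely many Gevrey expansions describe all of them to any given order, outside a bounded number of intervals on which $\varepsilon^{-h}\int|\Phi_y|\,dx=O(\log\frac1\varepsilon)$.

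Two tools are used. The first is a Gevrey matching theorem, which replaces the theorem of Ramis–Sibuya type of [FS1]. The second is a corrected slow curve $\Phi=\varepsilon^h\partial_xc$, where $c$ is the nearest zero of $\Phi_y$. It is valid at all scales at once, and this gives the finiteness.

**Keywords:** turning point, composite asymptotic expansion, Gevrey series, singular perturbation.

**AMS classification:** 34E20, 34E05, 34M30, 34M60.

## 2. Three introductory examples.

### 2.1. First example.

After $x\mapsto-x$, the counterexample of [FS1, §6.3] reads $\varepsilon y'=4x^3y+4\varepsilon-xy^2$. With $x=\varepsilon^{1/5}X$ and $y=\varepsilon^{2/5}Y$ it becomes
$$\varepsilon^{1/5}Y'=4X^3Y+4-XY^2 .$$
This equation is still singularly perturbed, and its attracting slow curve has a fold at $X=-1$. A regular equation appears only at a third scale, $x+\varepsilon^{1/5}=O(\varepsilon^{1/3})$.

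### 2.2. Second example.

For $M\ge2$, consider
$$\varepsilon y'=\varepsilon-x^2y\prod_{j=2}^M(y^2+x^{2j}).\tag{2.1}$$
A solution following $y=0$ crosses the turning point through the $M$ scales $|x|\asymp\varepsilon^{1/n_j}$, where $n_j=j(2M+2-j)$ and $1\le j\le M$. In the unknown $y-x$, the right side does not depend on $\varepsilon$. So the scales cannot be read from the set $\Phi=0$.

### 2.3. Third example.

For odd $n$, the equation
$$\varepsilon y'=-y^2(x^n+y+x^ny)\tag{2.2}$$
has the attracting slow curve $y=-x^n/(1+x^n)$ on $]-1,0[$. Its inner solution exists on the whole line, but at $+\infty$ it attracts only like a power. A logarithm then appears, and no CAsE leads out of the inner scale.

The claims about (2.1) and (2.2) are proved in §6.2.

## 3. A Gevrey matching theorem.

### 3.1. Notation.

The variable $\eta$ lies in a sector $S$ around the positive axis, which we shrink finitely many times. Fix an integer $k\ge1$. The parameter $\theta$ takes the values $2^{-j}\theta_0$, $j\ge0$, with $\theta_0$ small.

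We write $\Gamma_n$ for any bound $CL^n\Gamma(1+n/k)$, and $E(\theta)$ for any bound $Ce^{-c/\theta^k}$. Maximising $\theta^{-n}e^{-c/(2\theta^k)}$ gives
$$\sum_\theta E(\theta)\theta^{-n}\le\Gamma_n.\tag{3.1}$$

Let $q$ be holomorphic in the disc $|\eta|<\theta$ and bounded by $A$ on a set containing this disc. Let $T_Nq$ be its Taylor polynomial of degree $<N$. On the whole set,
$$|q-T_Nq|\le3A(2|\eta|/\theta)^N.\tag{3.2}$$
To see this, sum the tail if $|\eta|\le\theta/2$, and bound each term separately otherwise.

A holomorphic function $f$ on $S$, with values in a Banach space, is *Gevrey* (of order $1/k$) if $|f-\sum_{n<N}f_n\eta^n|\le\Gamma_N|\eta|^N$ for all $N$. The following characterisation is in the manner of Tougeron [T].

**Lemma 3.1.** *The function $f$ is Gevrey if and only if there are bounded holomorphic functions $f_\theta$ on $|\eta|<\theta$ such that $f-f_\theta$ and $f_\theta-f_{2\theta}$ are bounded by $E(\theta)$ wherever they are defined.*

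*Proof.* If $f$ is Gevrey, truncate its series at $N=\lfloor c\theta^{-k}\rfloor$. For small $c$ we have $\Gamma_n\theta^n\le C2^{-n}$ when $n\le N$, which gives the estimates.

Conversely, extend $f_\theta$ by $f$ to the rest of $S$. Write $f=f_{\theta_0}+\sum_{\theta<\theta_0}(f_\theta-f_{2\theta})$, and apply (3.2) and (3.1). ∎

We call the truncations $f_\theta$ the *approximants* of $f$.

**Definition 3.2.** Let $\mathcal U$ be a bounded sector with vertex $0$, possibly on the Riemann surface of the logarithm. Let $f$ be defined on a set of pairs $(t,u)$ with $|t|<r/2$ and $u\in\mathcal U$, and put $\eta=tu$. We say that $f$ has a *Gevrey CAsE* if there are holomorphic functions $a_n$ on $|t|<r/2$ and $g_n$ on $\mathcal U$, and numbers $g_{nj}$, such that for all $n,J,N\ge0$
$$|a_n|\le\Gamma_n,\qquad \Big|g_n(u)-\sum_{0<j<J}g_{nj}u^j\Big|\le\Gamma_{n+J}|u|^J,$$
$$\Big|f-\sum_{n<N}\big(a_n(t)+g_n(u)\big)\eta^n\Big|\le\Gamma_N|\eta|^N .$$

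With $t=x$ and $u=\eta/x$, this is the notion of [FS1, Définitions 4.1 and 4.3].

### 3.2. Statement and proof.

**Theorem 3.3.** *Suppose that $|u|\le\theta_0/2$ on $\mathcal U$, and let $0<r'\le r/4$. For each $\theta$, let*

- *$P_\theta$ be holomorphic and bounded for $|t|<r$, $|u|<\theta$;*
- *$Q_\theta$ be holomorphic for $u\in\mathcal U$, $|u|>\theta/4$, $|tu|<r'\theta$.*

*Assume that $f-P_\theta$, $f-Q_\theta$, $P_\theta-Q_\theta$, $P_\theta-P_{2\theta}$ and $Q_\theta-Q_{2\theta}$ are bounded by $E(\theta)$ wherever they are defined. Then $f$ has a Gevrey CAsE.*

*Remark.* By Lemma 3.1, $f$ is then also Gevrey in $\eta$ locally uniformly in $u$, and locally uniformly in $t\neq0$.

*Proof.* Put $p_\theta=P_\theta-P_{2\theta}=\sum p_{\theta,ij}t^iu^j$, with $P_{2\theta_0}=0$. Then $|p_{\theta,ij}|\le E(\theta)r^{-i}\theta^{-j}$. By (3.1), the numbers $f_{ij}=\sum_\theta p_{\theta,ij}$ satisfy $|f_{ij}|\le r^{-i}\Gamma_j$.

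Write $[\eta^n]$ for a Taylor coefficient at fixed $u$. The limit $H_n(u)=\lim_{\theta\to0}[\eta^n]Q_\theta$ exists locally uniformly on $\mathcal U$. Set
$$a_n(t)=\sum_{i\ge n}f_{in}t^{i-n},\qquad g_n(u)=H_n(u)-\sum_{j\le n}f_{nj}u^{j-n}.$$
Clearly $|a_n|\le\Gamma_n$.

Fix $u$, and let $\vartheta$ be the value of $\theta$ with $\vartheta/4<|u|\le\vartheta/2$. For $\theta\le\vartheta$, regard $Q_\theta$ as a function of $\eta$ and extend it by $f$ outside its disc. Put $q_\vartheta=Q_\vartheta-P_\vartheta$, and $q_\theta=Q_\theta-Q_{2\theta}$ for $\theta<\vartheta$. Then $|q_\theta|\le E(\theta)$ and
$$f=\sum_{\theta\ge\vartheta}p_\theta+\sum_{\theta\le\vartheta}q_\theta .$$
For $J>n$ we have
$$H_n-\sum_{j<J}f_{nj}u^{j-n}=\sum_{\theta\ge\vartheta}\sum_{j\ge J}p_{\theta,nj}u^{j-n}-\sum_{\theta<\vartheta}\sum_{j<J}p_{\theta,nj}u^{j-n}+\sum_{\theta\le\vartheta}[\eta^n]q_\theta .$$
In the first sum $|u|\le\theta/2$, and in the other two $\theta<4|u|$. Each $\theta$ therefore contributes at most $CL^JE(\theta)\theta^{-J}|u|^{J-n}$. By (3.1), this gives the estimates for $g_n$.

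The partial sum of order $N$ of the CAsE equals $\sum_{n<N}H_n\eta^n+\sum_{i\ge N,\,j<N}f_{ij}t^iu^j$. The remainder is thus
$$\sum_{\theta\ge\vartheta}\sum_{i,j\ge N}p_{\theta,ij}t^iu^j-\sum_{\theta<\vartheta}\sum_{i\ge N,\,j<N}p_{\theta,ij}t^iu^j+\sum_{\theta\le\vartheta}(q_\theta-T_Nq_\theta).$$
By the same inequalities and (3.2), each $\theta$ contributes at most $CL^NE(\theta)\theta^{-N}|\eta|^N$. We conclude by (3.1). ∎

## 4. Scales, links and normal forms.

### 4.1. Definitions.

Let $\varepsilon=\eta^d$. A *scale* $(\xi,s)$ is a change of variable $x=\xi(\eta)+\eta^sX$, with $\xi$ a real analytic germ and $s\in\mathbb N$. We use two kinds of *charts*. Each has coordinates $(t,u)$ near $(0,0)$ and a derivation $D$ with $D\eta=0$.

- The *point chart* at a real point $X_0$ of a scale is given by $X=X_0-t$, $\eta=u$, $D=\partial_t$. Its *monomials* are the integer powers of $u$.
- The *link* from $(\xi,s)$ to $(\xi,s')$, $s\ne s'$, is given by
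$$x=\xi(\eta)\pm t^{s'}u^s,\qquad\eta=tu,\qquad D=t\partial_t-u\partial_u,$$
with the sign of $s-s'$. Its monomials are the $t^au^b$ with $a,b\in\mathbb Z$.

The *real points* of a chart are those with $t$ real, $u>0$ and $\eta>0$. A *unit* is a holomorphic germ that does not vanish at the origin. In both kinds of chart, $Dx$ is a negative multiple of a monomial, so $x$ increases as $t$ decreases.

On a link, fixing $t$ gives the point $X=\pm t^{s'-s}$ of the first scale, and fixing $u$ gives the point $X=\pm u^{s-s'}$ of the second. A link thus leads from $0^-$ to $-\infty$ in a finer scale, or from $+\infty$ to $0^+$ in a coarser one.

A *normal form* is a substitution $y=w(t,u)+\rho z$, with $w$ holomorphic and $\rho$ a holomorphic monomial, that turns (1.1) into
$$m\,Dz=G(t,u,z,\eta),\qquad G(0)=0,\quad \omega:=G_z(0)\ne0.\tag{4.1}$$
Here $m=t^au^b\ne1$ is a holomorphic monomial, and $G$ is holomorphic in $(t,u,z)$ near $0$ and Gevrey in $\eta$. The normal form is *attracting* if $\operatorname{Re}\omega>0$. Differentiating in $z$ gives, as $(t,u,z)\to0$,
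$$\varepsilon^{-h}Dx\;\Phi_y=\frac{G_z}m+\frac{D\rho}\rho=\frac{\omega+o(1)}m .\tag{4.2}$$

### 4.2. Solutions of a normal form.

**Proposition 4.1.** *Let (4.1) be attracting, and let $k$ be at most equal to each nonzero exponent of $m$. Fix $\gamma\in\,]0,\pi/2[$. There are $\delta,r>0$ with the following property. Let $z$ be a solution whose value at some $t_0\in\,]0,r/10[$ is holomorphic in $\eta\in S$ and bounded by $\delta/2$. If $b=0$, assume also that this value is Gevrey. Then $y=w+\rho z$ has:*

*(a) in a point chart, a Gevrey expansion, uniform for small complex $t$;*

*(b) on a link, a Gevrey CAsE for $t,u$ in small sectors around the positive axis, with the roles of $t$ and $u$ exchanged if $b=0$;*

*(c) on a link with $a=0$, a Gevrey CAsE for all small $t,u$ with $tu\in S$ and $|\arg(\omega u^{-b})|<\frac{3\pi}2-\gamma$.*

*Remark.* In (1.2), put $x=t$, $\varepsilon=(tu)^p$ and $y=t^\nu z$. We get
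$$u^pDz=pz-\nu u^pz+u^pt^{1-\nu}f(t,\varepsilon)+t^{1-p}zP(t,t^\nu z,\varepsilon).$$
Under the hypothesis recalled in §1, this is a normal form with $a=0$ and $b=\omega=p$. So (c) gives, near the turning point, the Gevrey CAsE of [FS1, Théorème 6.15] on a mountain and its two adjacent valleys.

For fixed $\eta$, equation (4.1) reads $dz=G\varpi$, where $\varpi=dt/(m\,Dt)$. Let $0<\sigma\le|\omega|/4$. A path is *descending* if $\operatorname{Re}(\omega\varpi)\le-2\sigma|\varpi|$ along it, and its *length* is $\int|\varpi|$. We take $\sigma$ so small that the paths used below are descending. We then choose $\delta$, and next $r<1$ and $\theta_0$, so that $G$ and its approximants $G_\theta$ satisfy
$$|G_z-\omega|\le\sigma,\qquad|G(t,u,0,\eta)|\le\sigma\delta/2\qquad(|z|\le\delta,\ |t|,|u|\le r).$$
The *defect* of a function $z$ is $|mDz-G|$.

**Lemma 4.2.** *Along a descending path, a solution starting in the disc $|z|\le\delta$ stays there. Let $z_1,z_2$ take values in this disc and have defects at most $\Delta$. After a length $\ell$, their distance is at most $e^{-\sigma\ell}$ times the initial distance, plus $2\Delta/\sigma$.*

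*Proof.* We have $d|z|\le\sigma(\delta/2-|z|)|\varpi|$ and $d|z_1-z_2|\le(2\Delta-\sigma|z_1-z_2|)|\varpi|$. ∎

Let $K$ be a large power of $2$. For $0\le\nu\le2$, define domains $B_\nu(\theta)$ as follows.

| Chart | $B_\nu(\theta)$ |
|---|---|
| point chart | $\lvert t\rvert<re^{-\nu},\ \lvert u\rvert<\theta$ |
| link, $ab>0$ | $\lvert t\rvert,\lvert u\rvert<re^{-\nu},\ \lvert tu\rvert<\theta$ |
| link, $a=0$ | $\lvert t\rvert<re^{-\nu},\ \lvert u\rvert<K\theta e^{-\nu}$ |
| link, $b=0$ | $\lvert u\rvert<re^{-\nu},\ \lvert t\rvert<K\theta e^{-\nu}$ |

**Lemma 4.3.** *There are holomorphic functions $P_\theta$ on $B_1(\theta)$, bounded by $\delta$, whose defect for $G_{K\theta}$ is at most $E(\theta)$. Moreover $|P_\theta-P_{2\theta}|\le E(\theta)$ on $B_2(\theta)$.*

*Proof.* Let $N=\lfloor c\theta^{-k}\rfloor$ and $\mathcal Tz=z-(G_{K\theta}(z)-mDz)/\omega$. Write $\|\cdot\|_\nu$ for the supremum on $B_\nu(\theta)$. We have $|m|\le C\theta^k$. Cauchy's inequality along the flow of $D$ gives $\|Dz\|_{\nu+1/N}\le CN\|z\|_\nu$. Hence, for small $c$ and functions bounded by $\delta$,
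$$\|\mathcal Tz_1-\mathcal Tz_2\|_{\nu+1/N}\le\tfrac12\|z_1-z_2\|_\nu .$$
Since $\|\mathcal T0\|_0\le\delta/8$, the function $P_\theta=\mathcal T^N0$ is bounded by $\delta$ on $B_1(\theta)$ and has defect $O(2^{-N})$.

On $B_1(\theta)$, both $P_\theta$ and $P_{2\theta}$ are fixed by $\mathcal T$ up to $E(\theta)$. Applying the inequality $N$ more times gives the last assertion. ∎

*Proof of Proposition 4.1.* It suffices to verify the hypotheses of Lemma 3.1 or Theorem 3.3 for $z$, since they pass to $w+\rho z$. The radius in that theorem is taken small compared with $t_0$. In each case the paths depend continuously on their endpoint, so Lemma 4.2 continues $z$ holomorphically.

*Point charts, and links with $ab>0$.* Join $t_0$ to $t$ by a segment in the variable $t$, respectively $\log t$. This path is descending. If $|\eta|<\theta$, it lies in $B_2(\theta)$ and has length at least $c|\eta|^{-b}\ge c\theta^{-k}$. Thus $|z-P_\theta|\le E(\theta)$. Apply Lemma 3.1, respectively Theorem 3.3 with both families given by restrictions of $P_\theta$.

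*Links with $a=0$.* In the variable $\zeta=\omega u^{-b}/b$ we have $\omega\varpi=d\zeta$. Consider the broken line with vertices $1,\ i,\ -1,\ Re^{i(3\pi/2-\gamma)}$, where $R\sin\gamma>1$. It is descending, and $\arg\zeta$ increases along it. Its dilates and their conjugates therefore fill the sector in (c).

Start from the point $\zeta_0$ corresponding to $t_0$. Go straight to $c|\zeta_0|$, with $c$ small, then along the positive axis, then along the dilate containing the target. On this descending path $|t|\le t_0$, and $|u|$ is at most a constant times its final value. Its length is at least $c|\eta|^{-b}$. For $K$ large, we get $|z-P_\theta|\le E(\theta)$ when $|u|<\theta$.

Choose $A$ large and then $r'$ small. For $|u|>\theta/4$ and $|\eta|<r'\theta$, the path contains the segment from $A\theta^{-b}$ to $A\theta^{-b}/2$. Let $Q_\theta$ solve the equation with $G_\theta$ and vanish at $\zeta=A\theta^{-b}$. The rest of the path does not depend on $\eta$, so $Q_\theta$ is holomorphic in the full disc $|\eta|<r'\theta$. Lemma 4.2, applied from $A\theta^{-b}$ on, shows that $Q_\theta$ is within $E(\theta)$ of $z$, of $Q_{\theta/2}$ and, where $|u|<\theta$, of $P_\theta$.

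*Links with $b=0$.* Use segments in $\log t$. For $|t|>\theta/4$ and $|\eta|<r'\theta$, let $Q_\theta$ solve the equation with $G_\theta$, with the approximant of $z(t_0,\eta)$ as its value at $t_0$. The functions $z,Q_\theta,Q_{2\theta}$ start within $E(\theta)$ of each other and remain so.

To compare them with $P_\theta$ at a point with $|t|<\theta$, use only the part of the path where the modulus falls from $2|t|$ to $|t|$. This part lies in $B_2(\theta)$ and has length at least $c\theta^{-a}$. Theorem 3.3 applies with $t$ and $u$ exchanged. ∎

### 4.3. Continuation within a scale.

Suppose that a solution has a Gevrey expansion $y\sim\sum Y_n(X)\eta^n$, with $k\le dh$, in a complex neighbourhood of a real point $X_0$ of a scale. Suppose also that
$$\eta^s\varepsilon^{-h}\Phi_y(x,y,\varepsilon)=\eta^{-\kappa}\big(\lambda(X)+O(\eta)\big),\qquad\lambda\not\equiv0,\quad\kappa\ge0,$$
with $\operatorname{Re}\lambda(X_0)<0$ if $\kappa>0$. We call $\kappa$ the *level* of the scale, and we call the scale *regular* if $\kappa=0$.

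The *end* $X_*\le+\infty$ of the scale is the supremum of the $X_1$ such that, along $[X_0,X_1]$:

- all $Y_n$ continue analytically and $Y_0\in\Omega$;
- $\operatorname{Re}\lambda<0$, if $\kappa>0$;
- $\xi(0)+X<\beta$, if $s=0$.

**Proposition 4.4.** *The solution and its Gevrey expansion extend to a complex neighbourhood of every interval $[X_0,X_1]$ with $X_1<X_*$.*

*Proof.* Take $L>dh$ and put $y=\sum_{n\le L}Y_n\eta^n+\eta^Lz$. The equation becomes $\eta^\kappa z'=G$, where $G$ is a power of $\eta$ times a Gevrey function.

Near $X_0$ we have $G_z=\lambda+O(\eta)$, and there is a solution $z=O(\eta)$. Hence $G=\lambda z+O(\eta)$ there. This is a finite set of identities between analytic coefficients, so it holds along $[X_0,X_1]$.

If $\kappa>0$, the inequalities of Lemma 4.2 give $z=O(\eta)$ on the interval, and Proposition 4.1(a) applies at each point. If $\kappa=0$, solve the equation with the approximants of $G$ and of $z(X_0,\eta)$, and use Gronwall's lemma and Lemma 3.1. ∎

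## 5. Composite expansions at an arbitrary turning point.

### 5.1. Statement.

Put $\tau=X_*-X$ if $X_*$ is finite, and $\tau=X$ otherwise. We call the end of a scale *passable* if the following hold as $X\to X_*$:

1. the end is not $x=\beta$, and $Y_0$ stays in a compact subset of $\Omega$;
2. $\limsup\operatorname{Re}\lambda/|\lambda|<0$;
3. if the scale is regular, $\tau|\lambda|\to\infty$.

Write $\Phi=\Psi+\varepsilon^{2h+1}R$, where $\Psi$ is a polynomial of degree at most $2h$ in $\varepsilon$ and $R$ is Gevrey.

**Theorem 5.1.** *Let $y$ solve (1.1). Assume that $y(\alpha,\varepsilon)$ is holomorphic in $\varepsilon$ and tends to a point $y_\alpha\in\Omega$ with*
$$\Phi(\alpha,y_\alpha,0)=0,\qquad\operatorname{Re}\Phi_y(\alpha,y_\alpha,0)<0.$$
*Then there are an integer $d$ and a finite chain $V_0,L_1,V_1,\dots,L_\ell,V_\ell$ with the following properties. Here $V_0$ is the scale of $x$ itself, and $L_i$ is a link from the end of the scale $V_{i-1}$ to the scale $V_i$.*

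*(a) The solution has a Gevrey CAsE on each link. It has a Gevrey expansion on each scale, locally uniformly between the point of arrival and the end. All these expansions have order $1/k$ in $\eta=\varepsilon^{1/d}$, where $k$ is the least positive level of the $V_i$.*

*(b) The end of $V_\ell$ is not passable.*

*(c) The integer $d$, and a finite list containing all the $L_i$, depend only on $\Psi$ and its domain.*

*Remarks.*

1. The pieces overlap. They cover the whole interval from any fixed $\alpha'>\alpha$ to any point of $V_\ell$ before its end. Summation to the least term gives a uniform error $O(e^{-c/|\eta|^k})$ there.

2. For a real solution of a real equation, condition 2 is automatic at positive levels. The chain then stops only at $x=\beta$, at $\partial\Omega$, or at the end of a regular scale where $\tau\lambda$ does not tend to $-\infty$. For a complex equation, condition 2 says that the path keeps descending the relief.

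*Principle of the proof.* We make finitely many functions attached to $\Psi$ into monomials times units, in a fixed family of charts. We then give a numerical criterion for such a chart to carry a normal form, and verify it at every passable end.

### 5.2. The list of charts.

"Subanalytic" means globally subanalytic. Assume $\Psi_y\not\equiv0$, as is the case in the theorem. Fix $c_*\in\partial\Omega$, and $y_1\in\Omega$ with $\Psi_y(\cdot,y_1,\cdot)\not\equiv0$.

For real $(x,\varepsilon)$ such that $\Psi(x,\cdot,\varepsilon)$ is not constant, $\Psi_y$ has finitely many zeros in $\overline\Omega$. By o-minimality their number is uniformly bounded. List these zeros, together with $c_*$, by finitely many subanalytic functions $c_l(x,\varepsilon)$, called *centres*.

In the same way, list by subanalytic functions $w_{lj}(x,\varepsilon)$ the roots in $\overline\Omega$ of
$$\Psi(x,w,\varepsilon)=\varepsilon^h\partial_xc_l .\tag{5.1}$$
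In both lists, missing or undefined entries are given the value $c_*$. Let $\mathcal F$ consist of the functions
$$c_l,\quad w_{lj},\quad w_{lj}-c_{l'},\quad\Psi_y(x,w_{lj},\varepsilon),\quad\Psi_y(x,y_1,\varepsilon).$$

A chart is *adapted* if two conditions hold. First, each function of $\mathcal F$ is zero or a monomial times a unit in it. Second, these monomials and that of $\varepsilon^h/Dx$ are totally ordered by divisibility.

Given a finite set $\Xi$ of germs, call a point of a scale $(\xi,s)$ *marked* if it is the limit of $(\xi'-\xi)/\eta^s$ for some $\xi'\in\Xi$.

**Lemma 5.2.** *There are an integer $d$, a finite set $\Xi$ of real analytic germs in $\eta$ containing $\alpha$ and $\beta$, and integers $0=s_0<\dots<s_q=dh$, such that the following charts over $]\alpha,\beta[$ are adapted for every $\xi\in\Xi$:*

- *the point charts at the unmarked points of the scales $(\xi,s_i)$;*
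- *the links between $(\xi,s_i)$ and $(\xi,s_{i+1})$, in both directions.*

*Proof.* We use the preparation theorem of Lion and Rolin [LR], in the form of [CM, Theorem 2.4]. Given finitely many real subanalytic functions of $(x,\varepsilon)$, it provides a finite partition of their domain into subanalytic cylinders. On each cylinder $x_1(\varepsilon)<x<x_2(\varepsilon)$ there is a subanalytic $\phi(\varepsilon)$, with graph outside the cylinder, such that each function equals
$$A(\varepsilon)\,|x-\phi(\varepsilon)|^{\nu}\,W(\psi(x,\varepsilon)).$$
Here $A$ is subanalytic and $\nu\in\mathbb Q$. The map $\psi$ is bounded, with components of the same form $A_i(\varepsilon)|x-\phi|^{\nu_i}$. The function $W$ is analytic and nowhere zero near the closure of the image of $\psi$.

Apply this to $\operatorname{Re}f$, $\operatorname{Im}f$ and $|f|$ for $f\in\mathcal F$. Subanalytic germs of one variable are convergent Puiseux series. Let $\Xi$ consist of the walls $x_1,x_2$ and the bounded $\phi$. Let the $s_i$ include all orders below $dh$ of differences of elements of $\Xi$.

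In each chart of the statement, every $x-\xi'$ and every $x-\phi$ is then a monomial times a real unit. In particular, the real points of the chart lie in one cylinder. Multiply $d$ and the $s_i$ by a common denominator of all exponents. The components of $\psi$ become zero or bounded monomials times units, hence holomorphic, so $W(\psi)$ is a unit. The quotients of $\operatorname{Re}f$ and $\operatorname{Im}f$ by the monomial of $|f|$ are holomorphic for the same reason, and they do not both vanish at the origin. This proves the first condition.

The second is automatic in point charts. On a link, the order in $\eta$ of $t^au^b$ at an intermediate scale is an affine function of the exponent of that scale, with extreme values $b$ and $a$. Whenever a quotient of two of our monomials has $ab<0$, add to the $s_i$ the exponent at which this order vanishes. There are finitely many such exponents. Clear denominators once more. ∎

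In an adapted chart, the $c_l$ and $w_{lj}$ are bounded and hence holomorphic. Each $c_l$ is identically a zero of $\Psi_y$ or identically $c_*$. Likewise, each $w_{lj}$ is identically a root of (5.1) or identically $c_*$.

**Lemma 5.3.** *In an adapted chart,*
$$\Psi_y=m_0\,U(t,u,y)\prod_l(y-c_l)^{n_l}.\tag{5.2}$$
*Here $m_0$ is a holomorphic monomial, $U$ is holomorphic near $\{0\}\times\overline\Omega$, and $U(0,0,\cdot)$ has no zero in $\Omega$. Every centre other than $c_*$ occurs in the product.*

*Proof.* Divide $\Psi_y$ as often as possible by the $y-c_l$ and by holomorphic monomials, and call the quotient $U$. At a generic real point, $U$ has no zero in $\overline\Omega$, since such a zero would be a centre. By Hurwitz's theorem, at every limit of real points $U$ is either identically zero or free of zeros in $\Omega$.

The function $U(t,u,y_1)$ divides a monomial times a unit, so it has that form itself. If it vanished on an axis, then $U$ would vanish there for all $y$, and we could divide further. So it is a unit, and $U(0,0,\cdot)$ has no zero in $\Omega$. ∎

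### 5.3. A criterion for normal forms.

At a real point of an adapted chart and for $y\in\Omega$, let $c$ be the first centre in the list that is nearest to $y$. Put
$$\chi_1=\frac{\varepsilon^h}{|Dx\;\Psi_y|},\qquad\chi_2=\frac{|\Psi-\varepsilon^h\partial_xc|}{|(y-c)\Psi_y|}.$$

**Lemma 5.4.** *Consider real points tending to the origin of an adapted chart, and values $y_n$ in a compact subset of $\Omega$, such that $\chi_1,\chi_2\to0$. Then the chart has a normal form $y=w+\rho z$ in which $z_n\to0$ along a subsequence. Moreover $w$ is one of the $w_{lj}$, $\rho$ is the monomial of $w_{lj}-c_l$, and $G$ is Gevrey of order $1/(dh)$.*

*Proof.* We may assume that $y_n$ converges and that $c=c_l$ is a fixed centre. Let $\varrho_n=|y_n-c|$. By (5.2), uniformly for small $\zeta$,
$$\Psi_y(y_n+\varrho_n\zeta)=\Psi_y(y_n)\big(1+O(\zeta)\big).$$
Since $\chi_2\to0$, integration gives
$$\Psi(y_n+\varrho_n\zeta)-\varepsilon^h\partial_xc=\varrho_n\Psi_y(y_n)\big(\zeta+O(\zeta^2)+o(1)\big).$$
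By Rouché's theorem, (5.1) has a root at distance $o(\varrho_n)$ from $y_n$. Along a subsequence it is the value of a fixed $w=w_{lj}$. Then $w(0,0)\in\Omega$, so $w$ solves (5.1) identically. Let $\rho$ be the monomial of $w-c$. Then $z_n\to0$.

Along the sequence, $|w-c|\le(1+o(1))|w-c_{l'}|$ for every $l'$. The monomials are totally ordered, so each $\rho/(w-c_{l'})$ is holomorphic. Put $\mu=\Psi_y(w)$. By (5.2),
$$\frac{\Psi_y(w+\rho z)}\mu=\frac{U(w+\rho z)}{U(w)}\prod_{l'}\Big(1+\frac{\rho z}{w-c_{l'}}\Big)^{n_{l'}}$$
is holomorphic near the origin. Let $H=z+O(z^2)$ be its primitive in $z$.

Since $\chi_1\to0$, the function $\tilde m=\varepsilon^h/(\mu\,Dx)$ tends to $0$ along the sequence. By the total ordering, it is a unit times a holomorphic monomial $m\ne1$. Subtracting (5.1) from (1.1) and dividing by $\mu\rho$, we obtain
$$\tilde m\,Dz=H-\tilde m\,\frac{D(w-c)+zD\rho}\rho+\frac{\varepsilon^{2h+1}}{\mu\rho}R.\tag{5.3}$$

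The first fraction is holomorphic, because $w-c$ is $\rho$ times a unit. Next, $\varepsilon^h/\mu=\tilde m\,Dx$ is holomorphic. So is $\mu/\rho$: this follows from (5.2) if $c\ne c_*$, and $\rho=1$ otherwise. The coefficient of $R$ is therefore $\varepsilon$ times a holomorphic function. After division by the unit $\tilde m/m$, equation (5.3) has the form (4.1). ∎

### 5.4. Passable ends.

Consider a passable end and an adapted chart in which it corresponds to $t\to0^+$. If the scale is regular, assume that the chart is a link. Put $\Lambda(t)=\lambda\,DX$. Then $\operatorname{Re}\Lambda\ge\sigma|\Lambda|>0$ for some $\sigma>0$ and all small $t$. If $\kappa=0$, then also $|\Lambda|\to\infty$.

**Lemma 5.5.** *There is a sequence $t_n\to0^+$ such that, along the solution,*
$$\lim_{n\to\infty}\ \limsup_{\eta\to0^+}\ (\chi_1+\chi_2)\big|_{t=t_n}=0.$$

*Proof.* Along the solution, $\Psi_y$ has order $dh-s-\kappa\le dh$ in $\eta$. Since $|\Psi_y|\le C|y-c_l|$, every $y-c_l$ also has order at most $dh$. Moreover
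$$\Psi-\varepsilon^h\partial_xc_l=\varepsilon^h\,\frac{D(y-c_l)}{Dx}+O(\varepsilon^{2h+1}).\tag{5.4}$$
If $\kappa>0$, take $t_n$ outside the zeros of the leading coefficients of the $y-c_l$. At these points $\chi_1$ and $\chi_2$ tend to $0$ with $\eta$.

Now let $\kappa=0$. Let $e$ be the largest order of the $y-c_l$, and $I$ the set of indices attaining it. For $l,j\in I$ put
$$Z_l(t)=\lim_{\eta\to0}\frac{y-c_l}{\eta^e},\qquad W_l=DZ_l,\qquad C_{lj}=Z_j-Z_l,\qquad\varrho=\min_{l\in I}|Z_l|.$$
The $C_{lj}$ are coefficients of $c_l-c_j$, so they are meromorphic at $t=0$. The same holds for the leading coefficients of the $y-c_j$ with $j\notin I$. Hence, for small fixed $t$ and $\eta\to0$, the nearest centre has its index in $I$.

A meromorphic germ $g$ satisfies $Dg=O(g)$. So there is $K\geq1$ with
$$|W_l-W_j|\le K(|Z_l|+|Z_j|).\tag{5.5}$$

*The reduced equation.* By (5.2), the function $\varepsilon^{-h}Dx\,\Psi_y(c_l+\eta^eZ)$ tends, as $\eta\to0$, to
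$$q_l(t,Z)=A(t)\,U_l(t,Z)\prod_{j\in I}(Z+C_{lj})^{n_j},\qquad q_l(t,Z_l)=\Lambda.\tag{5.6}$$
No power of $\eta$ remains, because the level is $0$. The function $A$ is meromorphic at $0$. The factor $U_l$ is $U(t,0,c_l(t,0)+Z)$ if $e=0$, and $U(t,0,c_l(t,0))$ otherwise. In particular $\varrho>0$. Passing to the limit in (5.4) gives
$$W_l=p_l(t)+\int_0^{Z_l}q_l(t,Z)\,dZ,\tag{5.7}$$
where $p_l=\lim\eta^{-e}\big(\varepsilon^{-h}Dx\,\Psi(c_l)-Dc_l\big)$. This limit exists because the other terms converge, and it is meromorphic at $0$.

Suppose that $|Z_l|\le3\varrho$. For $Z\in[0,Z_l]$, both $Z+C_{lj}$ and $DC_{lj}$ are $O(Z_j)$. The functions $U_l$ and $DU_l$ are bounded there, by convexity of $\Omega$, and $|U_l(t,Z_l)|$ is bounded below. Thus $q_l$ and $Dq_l$ are $O(\Lambda)$ on this segment. Then $Dp_l=O(p_l)=O(|W_l|+\varrho|\Lambda|)$, and differentiating (5.7) yields
$$DW_l=\Lambda W_l+O(|W_l|+\varrho|\Lambda|).\tag{5.8}$$

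*Conclusion.* By (5.4) and (5.5), it suffices to find $t_n\to0$ at which $W_j=o(\varrho\Lambda)$ for some $j$ with $|Z_j|=\varrho$. Assume there is no such sequence. Then, for some $\delta>0$ and all small $t$, we have $|W_j|\ge\delta\varrho|\Lambda|$ for these $j$. Put
$$N(t)=\min_{l\in I}\big(|W_l|+2K|Z_l|\big).$$
If $l$ attains this minimum, (5.5) gives first $|Z_l|\le3\varrho$, and then $|W_l|\ge\frac\delta2\varrho|\Lambda|$ for small $t$. So $N\sim|W_l|$. By (5.8), the locally Lipschitz function $N$ satisfies
$$DN\ge\tfrac\sigma2|\Lambda|\,N$$
almost everywhere.

Since $|\Lambda|\to\infty$, both $N$ and $\varrho$ tend to $0$ faster than every power of $t$. In the product (5.6) at $Z=Z_l$, one factor then does the same, while the others are bounded by powers of $1/t$. Hence $\Lambda\to0$, a contradiction. ∎

### 5.5. End of the proof of Theorem 5.1.

Let $y_0(x)$ be the slow curve through $(\alpha,y_\alpha)$. The inequalities of Lemma 4.2 show that $y-y_0\to0$ on a short interval starting at $\alpha$. Proposition 4.1(a) gives a Gevrey expansion to the right of $\alpha$, of level $dh$.

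Suppose that we have arrived in a scale $(\xi,s_i)$ of Lemma 5.2. Proposition 4.4 carries the expansion up to the end $X_*$. If this end is not passable, we stop. Otherwise we choose a chart as follows.

- If $X_*=+\infty$, then $i>0$. We take the link to $(\xi,s_{i-1})$.
- If $X_*$ is marked by $\xi'$, we take the link from $(\xi',s_i)$ to $(\xi',s_{i+1})$. Changing $\xi$ to $\xi'$ only translates $X$ by an analytic function of $\eta$. Here $i<q$, because for $s=dh$ the scale is regular and $\lambda$ is bounded.
- If $X_*$ is finite and unmarked and $\kappa>0$, we take the point chart at $X_*$.
- If $X_*$ is finite and unmarked and $\kappa=0$, we take the auxiliary link $X=X_*-t$, $\eta=tu$. It is adapted, since the monomials of $\mathcal F$ are powers of $\eta$ and $Dx=-\eta^{s_i}t$.

Take $t_n$ from Lemma 5.5. At $t=t_n$, each of the finitely many quotients $(y-w)/\rho$ allowed in Lemma 5.4 has a limit on the Riemann sphere as $\eta\to0$. Choose $\eta_n$ so small that these limits, and the upper limit in Lemma 5.5, are respected to within $1/n$, and that $\eta_n/t_n\to0$. Lemma 5.4 gives a normal form in which, along a subsequence,
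$$\lim_{n\to\infty}\lim_{\eta\to0}z(t_n,\eta)=0 .$$

By (4.2), $b=\kappa$ and $\Lambda(t_n)/|\Lambda(t_n)|\to\omega/|\omega|$. So the normal form is attracting. For large $n$, the function $z(t_n,\eta)$ is Gevrey and small. Proposition 4.1 therefore applies with $t_0=t_n$, after replacing $k$ by $a$ if $0<a<k$.

The two unmarked cases are now excluded. In the point chart, the expansion would extend past $X_*$ with $\operatorname{Re}\lambda<0$, contrary to the definition of the end. On the auxiliary link, $m$ is a power of $\eta$ divided by $t$, so $a=b-1=-1$, which is impossible.

The chart is thus a link of the finite list, and $y$ has a Gevrey CAsE on it. For small fixed $u$ we obtain a Gevrey expansion in the next scale. By (4.2), this scale has level $a\ge0$, and $\operatorname{Re}\lambda<0$ at these points. So the construction can be repeated.

For small $\eta$, the points $t=u=\sqrt\eta$ of successive links lie strictly further and further to the right. No link is used twice, and the construction ends. ∎

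## 6. Applications.

### 6.1. All real solutions, with jumps and canards.

**Theorem 6.1.** *Assume that $\Phi$ is real and also analytic at $\varepsilon=0$. Let $J_0\subset\,]\alpha,\beta[$ and $K\subset\Omega\cap\mathbb R$ be compact intervals. There are a constant $C$ and finitely many, possibly complex, solutions $\tilde y_i$ with the following properties.*

*Each $\tilde y_i$ has a Gevrey expansion in a point chart or a Gevrey CAsE on a link. For all small $\varepsilon>0$, all $T\ge\log(1/\varepsilon)$ and every solution $y:J\to K$ on an interval $J\subset J_0$, the interval $J$ is a union of at most $C$ intervals, on each of which*
$$|y-\tilde y_i|\le e^{-T}\ \text{ for some } i,\qquad\text{or}\qquad\varepsilon^{-h}\int|\Phi_y(x,y,\varepsilon)|\,dx\le CT .$$

*Remark.* Nothing is assumed about the initial value or the stability of $y$. Taking $T=N\log(1/\varepsilon)$ gives the statement in §1.

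*Proof.* We may assume $\Phi_y\not\equiv0$. We use §§5.2–5.3 with $\Psi=\Phi$ and $R=0$.

*Non-oscillation.* We use Khovanskii's Rolle argument [Kh]. Let $A$ be a subanalytic set of triples $(x,y,\varepsilon)$. For each $\varepsilon$, cell decomposition cuts the plane, compatibly with $A$, by a bounded number of vertical lines and $C^1$ graphs $y=g(x)$. We may require $\Phi(x,g,\varepsilon)-\varepsilon^hg'$ to have constant sign, possibly zero, on each graph. A solution then meets such a graph at most once or follows it. So it lies in $A$ on a bounded number of intervals.

*Tubes.* Let $r(x,\varepsilon)=\min_{\xi\in\Xi}|x-\xi|$ and $\chi_0=\varepsilon^h/(r|\Phi_y|)$. Consider a sequence in $J_0\times K$ with $\varepsilon,\chi_0,\chi_2\to0$. Then $r/\varepsilon^h\to\infty$. Take the nearest $\xi$ and compare $r$ with the $\eta^{s_i}$. A subsequence tends to the origin of a chart of Lemma 5.2, with $r\asymp|Dx|$. Lemma 5.4 gives a normal form with $z_n\to0$, and $\omega$ is real by (4.2).

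If $\omega<0$, exchange $t$ and $u$, or change $t$ to $-t$ in a point chart. Proposition 4.1, with initial value $0$, then gives a solution $\tilde y=w+\rho\tilde z$ with a Gevrey expansion near the origin of the chart. Its *tube* is the set $|z|\le\delta$ over the real points of this neighbourhood.

There are finitely many links, scales and pairs $(w,\rho)$. For each scale and pair, countably many of the point-chart neighbourhoods cover the others. So there are tubes $\mathcal N_1,\mathcal N_2,\dots$ such that every sequence as above has a subsequence inside one of them.

Consequently there is an $n$ such that, for $\varepsilon<1/n$ and outside $\mathcal N_1\cup\dots\cup\mathcal N_n$, one has $\chi_0\ge1/n$ or $\chi_2\ge1/n$. Otherwise, one exceptional point for each $n$ would give a sequence meeting each tube only finitely often. Here we ignore the boundedly many $x$ at which a centre is not differentiable. We keep these $n$ tubes and their solutions. By non-oscillation, $J$ splits into a bounded number of intervals of the three kinds below.

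*Inside a tube.* By (4.1) and (4.2), $\log|z-\tilde z|$ is monotone, with derivative comparable in modulus to $\varepsilon^{-h}|\Phi_y|$, unless $z\equiv\tilde z$. The interval splits in two. On one part $|y-\tilde y|\le|z-\tilde z|\le e^{-T}$, and on the other the integral is $O(T)$.

*Where $\chi_0\ge1/n$.* Here $\varepsilon^{-h}|\Phi_y|\le C\min(1/r,\varepsilon^{-h})$, whose integral is $O(\log\frac1\varepsilon)$.

*Where $\chi_0<1/n\le\chi_2$.* With $Z=y-c$, we have $\varepsilon^{-h}|\Phi_y|\le n|Z'/Z|$. Also $\varepsilon^h\le C|\Phi_y|\le C'|Z|$, and $Z$ is bounded. Derivatives along solutions are subanalytic functions of $(x,y,\varepsilon)$. After a bounded subdivision, $c$ is therefore a fixed centre, and $|Z|$ and both components of $Z/|Z|$ are monotone. On each piece $\int|Z'/Z|\,dx=O(\log\frac1\varepsilon)$. ∎

### 6.2. Sharpness of Theorem 5.1.

**The number of scales is unbounded.** Consider (2.1). Put $q_j=2(M-j)+1$, and $n_{M+1}=\infty$ by convention. For $\varepsilon^{1/n_j}\ll|x|\ll\varepsilon^{1/n_{j+1}}$, let
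$$\rho=\big(\varepsilon|x|^{-j(j+1)}\big)^{1/q_j}.$$
Then $\rho\ll|x|^j$, and $\rho\gg|x|^{j+1}$ if $j<M$. The substitution $y=\rho(1+z)$ gives $y'=1-(1+z)^{q_j}(1+o(1))$. On either side of $0$, this is an attracting normal form with $m\asymp\rho/|x|$.

At the scale $x=\varepsilon^{1/n_j}X$, with $y=\varepsilon^{j/n_j}Y$, the leading term satisfies
$$X^{j(j-1)}Y^{q_j}(Y^2+X^{2j})=1\quad(j\ge2),\qquad Y'=1-X^2Y^{2M-1}\quad(j=1).$$
For $j\ge2$, the positive root is simple and attracting when $X\ne0$. For $j=1$, the solution stays positive and exists on $\mathbb R$. The function $v=X^{2/q_1}Y$ satisfies $v'=X^{2/q_1}(1-v^{q_1})+2v/(q_1X)$, so $v\to1$ at $+\infty$. Propositions 4.1 and 4.4 thus give a chain of $2M$ links across the turning point.

Every such chain contains these $M$ scales. Otherwise an interval of the missing scale would lie in a link or in a coarser scale. On it, $Y$ would be a finite sum of rational powers of some $|X-X_0|$. For $j\ge2$, each factor in the algebraic identity would then be a single power. This forces $X_0=0$ and $Y=c|X|^j$, which does not satisfy the identity. For $j=1$, the function $Y$ is analytic on $\mathbb R$, so it would be a polynomial. But it is positive and tends to $0$.

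**The Gevrey order is optimal.** Take $\varepsilon^hy'=\varepsilon^2-(x^2+\varepsilon^2)y$ with $h\ge4$ and $\eta=\varepsilon$. The scale $x=\varepsilon X$ has the least level, $k=h-3$. With $\zeta=X+X^3/3$, the expansion there is
$$\sum_n(-1)^n\varepsilon^{kn}\,\frac{d^{n+1}X}{d\zeta^{n+1}} .$$
The algebraic function $X(\zeta)$ is not entire. So this series is not Gevrey of any order below $1/k$.

**Condition 3 cannot be replaced by a fixed lower bound.** In (2.2), put $\varepsilon=\eta^{2n+1}$. The substitution $y=|x|^n(1+z)$ is an attracting normal form on the link into the scale $x=\eta X$. In that scale, $v=\eta^n/y$ satisfies
$$v'=X^n+\frac{1+\eta^nX^n}v .$$
The leading term $v_0$ is positive on $\mathbb R$, and $v_0\sim X^{n+1}/(n+1)$ at $+\infty$. Hence $X\lambda\to-2(n+1)$.

The coefficients of $\eta,\dots,\eta^{n-1}$ in $v$ vanish. Indeed, they successively solve the homogeneous linearised equation, whose nonzero solutions grow exponentially at $-\infty$. The coefficient of $\eta^n$ satisfies $v_n'=X^n/v_0-v_n/v_0^2$, so $v_n\sim(n+1)\log X$. The coefficient of $\eta^{2n}$ in $y$ is therefore equivalent to
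$$-(n+1)^3X^{-2n-2}\log X .$$
A CAsE on a link forces the coefficients of both adjacent scales to have expansions in powers. So no link leaves this end, even without Gevrey estimates. In particular, Theorem 5.1 cannot hold on the whole interval for every equation.

## 7. Historical remarks.

Gevrey CAsEs, and their existence at a turning point with one regular inner scale, are due to Fruchard and Schäfke [FS1, FS2]. Theirs is the closest earlier work. They report in [FS1] that Matzinger obtained outer and inner expansions for a wider class of equations, without Gevrey estimates. They also note that they have no Gevrey version of the passage from matching to a CAsE. Theorem 3.3 gives one, in terms of approximants.

Gevrey estimates at degenerate planar turning points were obtained by De Maesschalck [DM] using blow-up. On links with $ab>0$, our expansions are monomial expansions in the sense of Canalis-Durand, Mozo-Fernández and Schäfke [CMS].

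For linear systems, the division of a neighbourhood of a turning point into finitely many regions goes back to Iwano and Sibuya [IS]. Links are the corner charts of the blow-up method of Dumortier and Roussarie [DR]. Panazzolo [P] proved resolution of singularities for real analytic vector fields in dimension three. His theorem concerns the field and does not provide expansions of its solutions, and we do not use it. Logarithms beyond a fold are classical [MR].

Several techniques are borrowed. Approximation on shrinking discs comes from Tougeron [T]. The iteration in Lemma 4.3, with a number of steps depending on the parameter, is Neishtadt's device [N]. The partial sums in Theorem 3.3 are those of Majima's strong expansions [M]. I have not found the use of (5.1), or Theorems 5.1 and 6.1, in the literature.

We give no expansion on the exceptional intervals of Theorem 6.1, where §6.2 shows that a larger class of series would be needed. Systems are not treated either, since the construction of the centres uses that $y$ is scalar.
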